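\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\me}{\mathrm e}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\title{A Birkhoff--von Neumann theorem for the\\ $d$-dimensional Birkhoff polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega_n^{(d)}$ be the polytope of nonnegative $[n]^{d+1}$ arrays in which every line sums to $1$. By the Birkhoff--von Neumann theorem, every member of $\Omega_n^{(1)}$ is a nonnegative combination of permutation matrices. In higher dimensions the support of an array need not contain even one diagonal. We show that the theorem is restored by giving up a single entry. A \emph{near-diagonal} is a zero-one array with $n-1$ ones, no two of them in a common coordinate hyperplane. For every $d$ and all large $n$, every member of $\Omega_n^{(d)}$ is exactly a nonnegative combination of near-diagonals.

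In particular, every large Latin square has a fractional decomposition into near-transversals. The existence of one near-transversal is Montgomery's theorem, which our proof does not use. We also prove an asymptotic van der Waerden bound for near-diagonals, valid on the whole polytope.
\end{abstract}

\section{Introduction}

Let $\Omega_n$ be the polytope of $n\times n$ doubly stochastic matrices. The Birkhoff--von Neumann theorem \cite{Birk} may be read as a statement about decompositions.

\begin{theorem}\label{BvN}
Every matrix in $\Omega_n$ is a nonnegative combination of permutation matrices.
\end{theorem}

Linial and Luria \cite{LL} asked what becomes of this theorem in the polytope $\Omega_n^{(d)}$ of nonnegative $[n]^{d+1}$ arrays all of whose lines sum to $1$. Here a \emph{line} is obtained by fixing all indices but one, and a \emph{coordinate hyperplane} by fixing one index.

A permutation matrix has two natural analogs, and both appear in \cite{LL}. The first is a zero-one array with a single $1$ in each line. For $d=2$ these are the Latin squares. They form a vanishing fraction of the vertices of $\Omega_n^{(2)}$ \cite{LL,LLT}, so this version of Theorem~\ref{BvN} is far from true. The second analog is a \emph{diagonal}, a zero-one array with a single $1$ in each coordinate hyperplane. This version is false too. Let $n$ and $d$ be even, and put ones in the cells whose indices add up to $0$ modulo $n$. The indices on any diagonal add up to $n/2$ modulo $n$, so the support of this array contains no diagonal.

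We prove that the second failure is as small as it could be. For large $n$, every array in $\Omega_n^{(d)}$ is a nonnegative combination of diagonals with one entry deleted (Theorem~\ref{main}). In Section~\ref{counting} we show that the van der Waerden bound survives in the same sense (Theorem~\ref{vdW}).

\subsection{Background material}

Much effort has gone into finding just one long partial diagonal in the support of an array. For a Latin square this is a partial transversal. The Ryser--Brualdi--Stein conjecture predicts one of length $n-1$, and one of length $n$ when $n$ is odd. Hatami and Shor \cite{HS} obtained length $n-O(\log^2n)$, and Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY} obtained $n-O(\log n/\log\log n)$. Montgomery \cite{Mont} then proved the following.

\begin{theorem}\label{Mont}
Every Latin square of sufficiently large order $n$ has a partial transversal of length $n-1$.
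\end{theorem}

Taranenko \cite{Tar16} conjectured that the support of every member of $\Omega_n^{(d)}$ contains a diagonal when $n$ or $d$ is odd. This is known for $n\le4$, see \cite{PPTV}. For general arrays of large order, the best published tool we know of is the semi-random method \cite{Kahn,BB}. It gives partial diagonals of length $n-o(n)$ and approximate decompositions.

Decompositions have been studied mainly for Latin squares. It is conjectured in \cite{CK,BGMM} that $n+2$ partial transversals suffice to cover the cells. For every $n\ge4$ some Latin square has a cell that lies in no transversal \cite{WW}. Thus for $d=2$ a decomposition into full diagonals fails in odd orders as well.

Finally, van der Waerden's bound, proved by Egorychev and Falikman \cite{Eg,Fal}, says that the permanent is minimized over $\Omega_n$ by the constant matrix. Its higher-dimensional analog was considered by Dow and Gibson \cite{DG}. The example above has permanent zero, and many more such arrays appear in \cite{CW}. An asymptotically sharp upper bound is due to Taranenko \cite{Tar15}, see also \cite{GL}.

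\subsection{Definitions and a small example}

Two cells are \emph{disjoint} if they differ in every coordinate. A set of $n-1$ pairwise disjoint cells is a \emph{near-diagonal}, and we identify it with its indicator array. A cell is \emph{positive} if it lies in the support of the array $A$ under discussion. A set of cells is positive if all its members are.

Consider the non-integral vertex $A$ of $\Omega_3^{(2)}$ found in \cite{LL}. It has a $1$ in the cell $(1,1,1)$. It has $\frac12$ in the twelve \emph{outer} cells, which have exactly one index equal to $1$. It also has $\frac12$ in the four \emph{inner} cells, the members of $\{2,3\}^3$ with even sum. No two inner cells are disjoint. So $(1,1,1)$ lies in no positive diagonal, and $A$ is not a combination of diagonals.

Near-diagonals are now pairs of disjoint cells. Give weight $\frac14$ to the four pairs that join $(1,1,1)$ to an inner cell. Give weight $\frac1{12}$ to the twelve disjoint pairs of an inner and an outer cell, and $\frac5{48}$ to the twenty-four disjoint pairs of outer cells. The sum is $A$. Our main result says that such a decomposition always exists in large orders.

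\begin{theorem}\label{main}
For every $d\ge2$ there is an $n_0$ such that for $n\ge n_0$, every $A\in\Omega_n^{(d)}$ is a nonnegative linear combination of near-diagonals.
\end{theorem}

The coefficients add up to $n^d/(n-1)$. After normalizing them we obtain a random positive near-diagonal which contains each cell $e$ with probability $(n-1)A(e)/n^d$. It misses each coordinate hyperplane with probability $1/n$. This gives the following.

\begin{corollary}
Let $n\ge n_0$ and $A\in\Omega_n^{(d)}$. Every positive cell lies in a positive near-diagonal, and every coordinate hyperplane is missed by one. If $A$ is a zero-one array, then its support can be fractionally covered by positive partial diagonals of total weight $n^d/(n-1)$. This is optimal whenever $A$ has no positive diagonal.
\end{corollary}

For Latin squares the bound is $n+1+\frac1{n-1}$. The same proof also counts near-diagonals.

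\begin{theorem}\label{vdW}
Fix $d\ge2$. Uniformly over $A\in\Omega_n^{(d)}$, the following sum over all near-diagonals $D$ satisfies
\[
\sum_D\ \prod_{e\in D}A(e)=\left((1+o(1))\frac{n^{d-1}}{\me^{d}}\right)^n .
\]
\end{theorem}

So, up to a factor $\me^{o(n)}$, no array does worse than the constant one.

\subsection{A scheme for enlarging partial diagonals}

Suppose that a partial transversal of a Latin square misses row $x$, column $y$ and symbol $z$. We may insert the cell $(x,y)$ and delete the cell that held its symbol. This moves the missing triple, and from the new triple there are two ways to go on. If the partial transversal behaves like a random one, these moves form a rapidly growing tree. Two such trees soon collide: one of them asks for a symbol that the other has just released. We then gain a cell. This works as long as two triples are missing, whatever algebraic structure the square has.

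The difficulty is that the triple left by a collision may be trapped, so that its tree dies out. However, there are linearly many collisions, and it is exponentially unlikely that all of them lead to traps. A counting argument shows that the exceptional partial transversals are so rare that a random one is far from all of them. We can therefore gain one cell after another.

For an exact decomposition we must also find, for each cost function, a near-diagonal of at most average cost. We achieve this by tilting the random starting point and by steering the last missing cell.

Several ingredients have a history. Moves of this kind appear in \cite{HS}. The idea of improving a random partial transversal by short switchings comes from \cite{KPSY}. Lemma~\ref{chain} is in the spirit of the switchers of \cite{Mont}. Lemmas~\ref{greedy} and~\ref{entropy} are weighted forms of standard arguments \cite{BB,Rad,GL}, and our way of combining them is modeled on Kwan \cite{Kwan}. All of these lemmas are proved below.

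\section{Proof of Theorem \ref{main}}

\subsection{The main proposition}

Put $k=d+1\ge3$ and fix $A\in\Omega_n^{(d)}$. Let $V_1,\dots,V_k$ be disjoint copies of $[n]$, called \emph{parts}. The elements of their union $V$ are \emph{points}. We view a cell $e=(e_1,\dots,e_k)$ also as a set of $k$ points. For $v\in V_i$, let $e[v]$ be the cell obtained by replacing $e_i$ with $v$. The line through $e$ in direction $i$ is $\{e[v]:v\in V_i\}$. A \emph{matching} is a set of pairwise disjoint positive cells. The value of a function on a set of points or cells is the sum of its values. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $k$.

Let $\mu=A/n^{k-1}$, a probability measure on cells. Let $\mu_v$ be $\mu$ conditioned on containing $v$, so that $\mu_v(e)=A(e)/n^{k-2}$ for $e\ni v$. Under $\mu$ any $k-1$ coordinates are independent and uniform. Under $\mu_v$ the same holds for any $k-2$ of the remaining coordinates. If $u\ne v$ lie in the same part, then
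\begin{equation}\label{twin}
A(e)+A(e[u])\le1\ \text{ for all } e\ni v,\qquad \sum_{e\ni v}A(e[u])=n^{k-2}.
\end{equation}

Let $\eps=\eps(k)>0$ be a small constant. We consider sets $U\subseteq V$ for which every $U_i=U\cap V_i$ has the same size $N\ge(1-\eps)n$, and we write $\lambda=1-N/n$.

\begin{definition}
A \emph{frame} on $U$ is a probability measure $\nu$ on the cells inside $U$ such that $(1-\eps)\mu\le\nu\le(1+\eps)\mu$ on these cells, and every point of $U$ lies in a $\nu$-random cell with probability $1/N$.

A set $\cT$ of cells, not necessarily positive, is a \emph{$p$-target} in $U$ if there is a set $Y\subseteq U_1$ with $|Y|\ge(p+\lambda^{1/3})n$ such that
\[
\mu_v\{e\subseteq U: e[u]\in\cT\}\ge p\qquad\text{for all } u\in Y,\ v\in U_1\setminus\{u\}.
\]
\end{definition}

\begin{proposition}\label{key}
If $\eps(k)$ is small enough, then the following holds for every fixed $p>0$ and all large $n$. Let $\nu$ be a frame on $U$ and let $\cT$ be a $p$-target in $U$. Let $g$ be a function on cells with $\E_\mu|g|\le1$ and $g\ge-n^3$. Then there is a matching $M$ inside $U$ such that
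\[
g(M)\le N\,\E_\nu g+o(n),
\]
and either $M$ covers $U$, or the points of $U$ that it misses form a single cell of $\cT$.
\end{proposition}

We prove this in Section~\ref{proofkey}. Here we deduce Theorem~\ref{main}.

\subsection{Two constructions}

\begin{lemma}\label{frame}
If $\lambda$ is at most a small constant depending on $k$, then there is a frame on $U$.
\end{lemma}

\begin{proof}
Consider functions $\psi$ on $V$ that vanish outside $U$ and sum to zero on each $U_i$. For $v\in U$, let $\Lambda\psi(v)=\E_{\mu_v}[\psi(e)1_{e\subseteq U}]$. Since $\E_{\mu_v}\psi(e)=\psi(v)$, we have $\|\Lambda\psi-\psi\|_\infty=O(\lambda)\|\psi\|_\infty$. Let $\Pi$ subtract from a function its mean on each $U_i$. Then $\Pi\Lambda$ is invertible on our space of functions, and its inverse has norm at most $2$.

The function $r(v)=\mu_v\{e\subseteq U\}$ is $1-O(\lambda)$. Hence $\Pi\Lambda\psi=-\Pi r$ has a solution with $\|\psi\|_\infty=O(\lambda)$. The measure $(1+\psi(e))\mu(e)$ on cells inside $U$ has constant marginals on each $U_i$, and total mass $1+O(\lambda)$. Normalize it.
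\end{proof}

The next lemma will allow us to prescribe one uncovered point.

\begin{lemma}\label{chain}
Let $\lambda_0=\lambda_0(k)>0$ be small enough and let $R=\lfloor\lambda_0n\rfloor$. Let $x_1\in V_1$ and let $B$ be a set of $o(n)$ points. Let $\cF$ be a set of positive cells with $\mu_v(\cF)=1-o(1)$, uniformly in $v$. Then there is a set $X\ni x_1$ with $2R+1$ points in each part, such that $X\setminus\{x_1\}$ avoids $B$. It contains distinct points $y_0,\dots,y_R\in V_2$, $z_0,\dots,z_R\in V_3$ and $x_i\in V_i$ $(4\le i\le k)$ with these properties.
\begin{enumerate}
\item[(a)] For every $r$, some matching of cells from $\cF$ covers exactly the points of $X$ outside $(x_1,y_r,z_r,x_4,\dots,x_k)$.
\item[(b)] The cells $h$ such that $h_3\notin B$ and $h[z_r]\in\cF$ for some $r$ form a $(\lambda_0/5)$-target in $U=V\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0,z_0,x_4,\dots,x_k$ outside $B$. In step $r=1,\dots,R$, draw independent cells $a\sim\mu_{y_{r-1}}$ and $b\sim\mu_{z_{r-1}}$. Then draw $a'=a[b_2][z_r]$ and $b'=b[a_3][y_r]$, choosing $z_r\in V_3$ and $y_r\in V_2$ with probabilities $A(a')$ and $A(b')$. We have
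\[
(a\cup b)\setminus\{y_{r-1},z_{r-1}\}=(a'\cup b')\setminus\{y_r,z_r\}
\]
whenever the new points are distinct and have not been used before.

Both $a'$ and $b'$ have law $\mu$. The step produces two points in each part, and these two are independent and uniform. For instance, $z_r$ is uniform given $a$, because $b_2$ is uniform. So with probability $1-O(\lambda_0)$ the new points are distinct, unused and outside $B$, and all four cells lie in $\cF$. We condition each step on this event, and let $X$ be the set of all points used. For (a), take $a,b$ from steps $1,\dots,r$ and $a',b'$ from the later steps.

For (b), put $T=\{z_0,\dots,z_R\}$ and fix distinct $u,v\in V_1$. Draw $e\sim\mu_v$, and then draw $f=e[u][z]$, choosing $z\in V_3$ with probability $A(f)$. The law of $f$ is $\mu_u$, and
\[
\kappa(z,z')=n\Pr(f_3=z,\ e_3=z')
\]
is a doubly stochastic matrix. By \eqref{twin} we have $A(e)A(e[u])\le\frac14(A(e)+A(e[u]))$, so the trace of $\kappa$ is at most $n/2$.

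Follow the sum of $\kappa$ over $T\times(X\cap V_3)$ as the construction proceeds. A step increases it by at most $3$. The expected increase is at most $\frac12+O(\lambda_0)\le0.6$, where the $\frac12$ comes from $\kappa(z_r,z_r)$. By Azuma's inequality we may assume that the final sum is at most $\frac23|T|$ for all pairs $u,v$.

Let $Y$ consist of those $u\in U_1$ for which
\[
\mu_u\{f: f_3\in T,\ f\setminus\{f_1,f_3\}\text{ meets }X\}\le|T|/(10n).
\]
The average of the left side over $u\in V_1$ is $O(\lambda_0)|T|/n$, so $|Y|\ge n/2$. Now let $u\in Y$ and $v\in U_1\setminus\{u\}$. The probability that $f_3\in T$, $f\in\cF$, $e\subseteq U$ and $e_3\notin B$ is at least $(1-\frac23-\frac1{10})|T|/n-o(1)\ge\lambda_0/5$. This proves (b).
\end{proof}

\subsection{The dual problem}

We must show that $(n-1)\mu$ lies in the convex hull of the positive near-diagonals. Suppose that this fails for some array in each of infinitely many orders $n$. Then there is a function $c$ on the positive cells with $c(D)>(n-1)\E_\mu c$ for every positive near-diagonal $D$. This condition is open, and there are more than $kn$ positive cells. So we may assume that $c$ is not a sum of functions of single coordinates. After subtracting a constant, $\E_\mu c=0$. We will find a positive near-diagonal with $c(D)\le0$.

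Put $\phi(v)=\E_{\mu_v}c$ and $g(e)=c(e)-\phi(e)$, with $g=0$ off the support. Then $\phi(V_i)=0$ for all $i$ and $\E_{\mu_v}g=0$ for all $v$. Scale $c$ so that $\E_\mu|g|=1$. If $h$ is the cell formed by the points that $D$ misses, then
\begin{equation}\label{cost}
c(D)=g(D)-\phi(h).
\end{equation}
We always apply Proposition~\ref{key} to $\max(g,-n^3)$. For any frame, the resulting matching has $g(M)\le3n$. Set
\[
\delta=\frac\eps{2k},\qquad m=\max_v\phi(v),\qquad
\Phi=\max_i\frac1n\sum_{v\in V_i}|\phi(v)|,\qquad
\theta=\frac{\max(\Phi,\delta n)}4 .
\]
Passing to a subsequence, $m/\theta$ is bounded or tends to infinity.

\medskip\noindent
\textbf{Case 1: $m/\theta$ is bounded.} We first choose the frame. If $g\ge-n^3$, let $\sigma$ be the sign of $g$ and put
\[
\psi=\sigma-\sum_i\E_\mu[\sigma\mid e_i]+(k-1)\E_\mu\sigma .
\]
Then $|\psi|\le2k$, $\E_{\mu_v}\psi=0$ for all $v$, and $\E_\mu\psi g=1$. So $\nu=(1-\delta\psi)\mu$ is a frame on $U=V$ with $\E_\nu g=-\delta$. If instead $g(e^*)<-n^3$ for some cell $e^*$, take the frame on $U=V\setminus e^*$ from Lemma~\ref{frame}, and add $e^*$ to the matching that the proposition provides. Either way, the matching $M$ that we end up with has $g(M)\le-\delta n/2$.

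We claim that $\cT=\{h:\phi(h)\ge-\delta n/2\}$ is a $p$-target for some fixed $p>0$. Number the parts so that $V_1$ attains $\Phi$. A random variable with mean zero that is bounded above by $b$ is at least $-\theta$ with probability at least $\theta/(b+\theta)$. So under any $\mu_v$ with $v\in V_1$, we have $\sum_{i\ge2}\phi(e_i)\ge-\theta$ with probability at least $\theta/(km+\theta)$.

Also, at least a fraction $\theta/(m+\theta)$ of the points $u\in V_1$ satisfy $\phi(u)\ge\theta-\delta n/2$. When $\Phi<\delta n$, this is the same inequality. When $\Phi\ge\delta n$, it holds because the positive part of $\phi$ has mean $2\theta$ on $V_1$. Let $Y$ be the set of such points in $U_1$. Since $\lambda\le1/n$, the claim follows.

If $M$ is a near-diagonal, then $c(M)\le0$ by \eqref{cost}. If $M$ is a diagonal, then $c(M)=g(M)<0$, and we delete a cell on which $c$ is largest.

\medskip\noindent
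\textbf{Case 2: $m/\theta\to\infty$.} Now $m/n\to\infty$, and the set $B=\{v:\phi(v)<-m/(2k)\}$ has size $o(n)$. Number the parts so that $\phi(x_1)=m$ for some $x_1\in V_1$. Let $w(v)=\E_{\mu_v}|g|$, so that $w(V)=kn$. Let $\cF$ consist of the positive cells with $|g(e)|\le w(e)\sqrt{m/n}$. By Markov's inequality $\mu_v(\cF)=1-o(1)$ for all $v$. Every matching of cells from $\cF$ has $g$-value at most $k\sqrt{mn}$.

Apply Lemma~\ref{chain}, then Lemma~\ref{frame} to $U=V\setminus X$, and then Proposition~\ref{key} with the target in (b). If $M$ covers $U$, add the matching from (a) with $r=0$. Otherwise $M$ misses a cell $h$ of the target. In that case add a cell $h[z_r]\in\cF$ and the matching from (a) for this $r$.

The result is a positive near-diagonal $D$ that misses $(x_1,y_0,z_0,x_4,\dots,x_k)$ or $(x_1,y_r,h_3,x_4,\dots,x_k)$. In both cases it misses $x_1$ and $k-1$ points outside $B$. By \eqref{cost},
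\[
c(D)\le3n+k\sqrt{mn}-m/2<0 .
\]
This contradiction proves Theorem~\ref{main}. \qed

\section{Proof of Proposition \ref{key}}\label{proofkey}

Fix $U,\nu,\cT$ and $g$. All matchings in this section lie inside $U$. Write $\nu_v$ for $\nu$ conditioned on containing $v$, and put
\[
\wt(M)=\prod_{e\in M}\nu(e),\qquad Z=(\me^{k-1}N)^{-N}.
\]
We will use repeatedly that the cells through two given points have $\nu$-measure at most $(1+\eps)/N^2$.

\subsection{Counting matchings}

\begin{lemma}\label{greedy}
There is a constant $\alpha=\alpha(k)>0$ such that, with $s=\lceil N^{1-\alpha}\rceil$, some random matching $M_0$ has the following properties.
\begin{enumerate}
\item[(a)] $|M_0|=N-s$ with probability at least $1-\exp(-n^{1/10})$.
\item[(b)] $\Pr(e\in M_0)=(1+o(1))N\nu(e)$ for every cell $e\subseteq U$. Every point of $U$ is uncovered with probability $O(n^{-\alpha})$.
\item[(c)] $\Pr(M_0=M)\le\me^{o(n)}\wt(M)/Z$ for every matching $M$ of size $N-s$.
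\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly add a cell drawn from $\nu$, conditioned to avoid all earlier cells. After $j$ steps put $\rho_j=1-j/N$. For $v\in U$, let $\rho_j^{k-1}F_v$ be the $\nu_v$-probability that all points of a cell other than $v$ are uncovered. Let $\xi_j=\max_v|F_v-1|$, so that $\xi_0=0$. Stop after $N-s$ steps, or as soon as $\xi_j>N^{-1/4}$. Take $\alpha\le1/(10k)$.

While the process runs, the available cells have measure $(1+O(\xi_j))\rho_j^k$. The next cell therefore meets a given set of $r\le k$ uncovered points with probability
\begin{equation}\label{hazard}
\frac r{\rho_jN}\bigl(1+O(\xi_j+N^{-1/2})\bigr).
\end{equation}
Hence the expected change of $F_v$ in one step is $O((\xi_j+N^{-1/2})/(\rho_jN))$. The change itself is $O(N^{-1}\rho_j^{1-k})=O(N^{-9/10})$.

By Azuma's inequality, with probability at least $1-\exp(-n^{1/10})$ the martingale parts of all the $F_v$ stay below $N^{-1/3}$ in absolute value. In that case
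\[
\xi_j\le2N^{-1/3}+C\sum_{i<j}\frac{\xi_i}{\rho_iN}
\]
for some $C=C(k)$. By induction, $\xi_j\le2N^{-1/3}\rho_j^{-C}$. For small $\alpha$ this is less than $N^{-1/4}$, which proves (a).

By \eqref{hazard} and (a), the probability that the process reaches step $j$ with $r\le k$ given points uncovered is $(1+o(1))\rho_j^r$. Taking $r=k$, a cell $e$ is chosen in each step with probability $(1+o(1))\nu(e)$. Taking $r=1$ gives the rest of (b). Finally, each of the at most $N!$ orderings of $M$ has probability at most $\me^{o(n)}\wt(M)\prod_j\rho_j^{-k}$, and $\prod_j\rho_j\ge\me^{-N}$. This gives (c).\end{proof}

\begin{lemma}\label{entropy}
Let $U'\subseteq U$ have $r\ge N/2$ points in each part. Let $Q\ge1/2$ be the $\nu$-measure of the cells inside $U'$. Then the total weight of the perfect matchings of $U'$ is at most
\[
\me^{o(n)}\left(\frac Q{\me^{k-1}r}\right)^r .
\]
\end{lemma}

\begin{proof}
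Give the points $v\in U'\cap V_1$ independent uniform labels $t_v\in[0,1]$. For a perfect matching $M$, let $M(v)$ be its cell at $v$. Let $Q_v$ be the measure of the cells inside $U'$ that contain $v$ and avoid every $M(u)$ with $t_u>t_v$. For fixed labels, $\wt(M)/\prod_vQ_v$ is the probability of obtaining $M$ by choosing cells at random in decreasing order of labels. These numbers sum to at most $1$. Averaging over the labels and using convexity, we get
\[
\sum_M\wt(M)\exp\Bigl(-\sum_v\E\log Q_v\Bigr)\le1 .
\]

The cells that share two or more points with some member of $M$ have total measure $O(1/n)$. Given $t_v=t$, any other cell at $v$ is counted in $Q_v$ with probability $t^{k-1}$. By concavity,
\[
\sum_v\E\log Q_v\le r\int_0^1\log\frac{Qt^{k-1}+O(1/n)}r\,dt=r\Bigl(\log\frac Qr-(k-1)+o(1)\Bigr).
\]
The two displays give the lemma.
\end{proof}

Fix a set $H\subseteq U$ that has the same number of points, at most $s+1$, in each part. A \emph{search} is a deterministic procedure that examines an unknown perfect matching of $U\setminus H$. In each \emph{query} it names a point $v\in U\setminus H$ that lies in no cell revealed so far, and the cell containing $v$ is revealed. At the end it may declare failure.

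In the \emph{random model} there is no matching. The answer to a query is drawn from $\nu_v$, conditioned to avoid $H$ and the revealed cells.

\begin{lemma}\label{transfer}
Suppose that a search makes at most $t\le n/(10k)$ queries, and fails in the random model with probability $P$. Then the matchings on which it fails have total weight at most
\[
ZP\exp\bigl(O(\eps t^2/n+t^3/n^2)+o(n)\bigr).
\]
\end{lemma}

\begin{proof}
Consider one failing run, with queries $v^1,\dots,v^q$ and answers $e^1,\dots,e^q$. Put $x=q/N$. For $u\in e^j$, let $\Delta_j(u)$ be the $\nu_u$-probability of meeting $H\cup e^1\cup\dots\cup e^{j-1}$. Then $\Delta_j(u)\le(1+\eps)(k-1)(j+s)/N$. Define
\[
\Delta=\frac1N\sum_j\Delta_j(v^j),\qquad
\Delta'=\frac1N\sum_j\sum_{u\in e^j\setminus\{v^j\}}\Delta_j(u).
\]
We have $\Delta=O(x^2)+o(1)$ and $\Delta'\le(1+\eps)(k-1)^2x^2/2+o(1)$. If $P'$ is the probability of this run in the random model, then
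\[
\prod_j\nu(e^j)=P'N^{-q}\prod_j\bigl(1-\Delta_j(v^j)\bigr)\le P'N^{-q}\me^{-N\Delta}.
\]

The cells that meet $e^j$ but avoid $H$ and the earlier answers have measure at least $N^{-1}\sum_{u\in e^j}(1-\Delta_j(u))-O(n^{-2})$. So the cells that avoid $H$ and all the answers have measure $Q\le1-kx+\Delta+\Delta'+o(1)$. Clearly $Q\ge1/2$.

Apply Lemma~\ref{entropy} to the remaining points, with $r=(1-x)N-O(s)$. The matchings that produce this run have total weight at most $ZP'\me^{N\Gamma+o(n)}$, where
\[
\Gamma=(k-1)x-\Delta+(1-x)\log\frac Q{1-x}
\le\Delta'-\frac{(k-1)^2x^2}2+O(x^3)+o(1).
\]
The right side is at most $O(\eps x^2+x^3)+o(1)$. Now sum over the failing runs.
\end{proof}

It is important that the terms of order $x^2$ cancel up to the factor $\eps$. The failure probabilities below are only $\exp(-\Omega(t^2/n))$.

\subsection{Moves}

Let $w(v)=\E_{\mu_v}|g|$, so that $w(V)\le kn$. A point is \emph{heavy} if $w(v)>\log n$. There are $o(n)$ heavy points. A cell is \emph{cheap} if $A(e)\ge n^{-2}$ and $|g(e)|\le w(e)\log n$. For every $v$, the cells that are not cheap have $\mu_v$-measure at most $2/\log n$. A cheap cell with no heavy point is \emph{removable}. A \emph{change} to a matching is the deletion of a removable cell or the addition of a cheap one.

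A \emph{gap} of a matching $M$ is a cell, not necessarily positive, that consists of uncovered points of $U$. A point $v\in U_i\setminus\{h_i\}$ is a \emph{pivot} of the gap $h$ if $h[v]$ is cheap. If $v$ lies in a removable cell $e\in M$, we can make a \emph{move}: replace $e$ by $h[v]$, and pass to the new gap $e[h_i]$.

A \emph{path} from $h$ is a sequence of moves, each starting from the gap left by the previous one, that delete distinct cells of $M$. A path involves only the points of $h$ and of the cells it deletes. So two paths from disjoint gaps can both be carried out, provided that they delete different cells.

Fix a constant $\tau>0$ that is sufficiently small in terms of $k$, $\eps$ and $p$. Put $L=\lceil3\log n\rceil$. The gap $h$ is \emph{active} if at least $\tau n$ different cells of $M$ are deleted by paths of length at most $L$ from $h$.

\begin{definition}
A matching $M$ with $N-s-1\le|M|\le N-1$ is \emph{regular} if each of the following can be done with at most $\log^2n$ changes.
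\begin{enumerate}
\item[(R1)] Obtain a matching of size $|M|-1$ that has an active gap.
\item[(R2)] If $|M|\le N-2$ and $M$ has an active gap, obtain either a matching of size $|M|+1$ that has an active gap, or a matching of size $|M|+2$.
\item[(R3)] If $|M|=N-1$ and its gap is active, obtain a matching of size $N-1$ whose gap lies in $\cT$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{regular}
The matchings of these sizes that are not regular have total weight at most $Z\exp(-\Omega(\tau^2n))$.
\end{lemma}

There are only $\me^{o(n)}$ choices for the set $H$ of uncovered points and for one or two gaps inside it. Fix such a choice. For each of the three tasks we describe a search with $O(\tau n)$ queries. Given the hypothesis of the task, the search either performs it with $O(\log n)$ changes or declares failure. In the random model it will fail with probability $\exp(-\Omega(\tau^2n))$.

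The constants here depend only on $k$. The loss in Lemma~\ref{transfer} is $\exp(O(\eps+\tau)\tau^2n+o(n))$. Hence Lemma~\ref{regular} follows from these three searches, provided that $\eps$ is small enough.

\subsection{The three searches}

All probabilities now refer to the random model. The answer to a query at $v$ has law at most $2\mu_v$. On the cells inside $U$ that avoid $H$ and the revealed cells, its law is at least $\mu_v/2$. Whenever a search has a choice, it takes the first option in some fixed order.

A search keeps a growing set $W$ of \emph{marked} points. At the start these are the points of $H$, the heavy points and the points outside $U$. Later it also marks the points of every revealed cell and every pivot that it selects. We will always have $|W|=O(\eps n)$, and no heavy point is ever queried.

A \emph{lead} consists of a sequence of changes that deletes only revealed cells, a gap of the resulting matching, and a pivot of this gap that was unmarked when selected. Different leads are hypothetical alternatives, and they have different pivots. We \emph{follow} a lead by querying its pivot and making the move, if possible. A lead is \emph{lost} once its pivot lies in a revealed cell. Thus one query loses at most $k$ leads.

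Before a query at $v\in U_i$ we specify a point $u\in U_i\setminus\{v\}$. Unless stated otherwise, $u$ is the point $h_i$ of the current gap. The answer $e$ is \emph{good} if it is removable, $e\setminus\{v\}$ is unmarked, and $e[u]$ has an unmarked pivot in $V_j$ for every $j\ne i$. Otherwise it is \emph{bad}. A good answer loses no lead, except for one whose pivot is $v$.

\begin{lemma}\label{step}
The bad answers have $\mu_v$-measure $O(\sqrt\omega)$, where $\omega=|W|/n+1/\log n$.
\end{lemma}

\begin{proof}
Let $e\sim\mu_v$. The first two requirements fail with probability $O(\omega)$. Fix $j\ne i$. The line through $e[u]$ in direction $j$ is uniformly distributed among the lines in this direction whose cells contain $u$. Let $\beta$ be the sum of $A$ over those of its cells that are not cheap or have a marked $j$-th point. Then $\E\beta$ is the $\mu_u$-measure of all such cells, which is $O(\omega)$.

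If $e[u]$ has no unmarked pivot in $V_j$, then $\beta+A(e[u])\ge1$. So either $\beta\ge\sqrt\omega$, which has probability $O(\sqrt\omega)$, or $A(e[u])>1-\sqrt\omega$. In the second case \eqref{twin} gives $A(e)\le2\sqrt\omega\,A(e[u])$. By \eqref{twin} again, this has probability at most $2\sqrt\omega$.
\end{proof}

Suppose that each of $q$ successive steps goes wrong with conditional probability $O(\sqrt\eps)$. Since $\eps$ is small,
\begin{equation}\label{chernoff}
\Pr\bigl(\text{at least $q/(24k)$ steps go wrong}\bigr)\le2^q\,O(\sqrt\eps)^{q/(24k)}\le\me^{-2q}.
\end{equation}
In what follows, a search declares failure whenever an event occurs that we have shown to be unlikely.

A \emph{seed of type} $r\in\{1,2\}$ consists of $r$ leads that share the same sequence of changes and have disjoint gaps. It is lost when one of its leads is. The next lemma is our way around traps.

\begin{lemma}\label{grow}
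Suppose that a search holds $S$ seeds of type $r$, where $\Omega(\tau^2n)\le S\le O(\tau n)$. With $O(\tau n)$ more queries, and with probability at least $1-\me^{-S/k}$, it finds a seed with the following property. From each of its $r$ gaps grows a tree of paths of length at most $L$. Each tree deletes at least $\tau n$ cells and ends in at least $2\tau n$ leads, and the trees delete disjoint sets of cells. In particular, these gaps are active after the changes of the seed are made.
\end{lemma}

\begin{proof}
Let $n_0=1$ and $n_{\ell+1}=\lceil3n_\ell/2\rceil$. Take a seed that is not lost, and grow its trees together, one generation at a time. In generation $\ell$ each tree has $n_\ell$ leads. Follow all of them that are not lost in the meantime. From each good answer create two new leads, with pivots in two different parts other than the part just queried. If each tree then has at least $n_{\ell+1}$ new leads that are not lost, keep that many and continue. Otherwise abandon the seed and take another one. We succeed on reaching a generation with $n_\ell\ge2\tau n$. This takes at most $L$ generations and $O(\tau n)$ queries.

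A bad answer costs at most $2k$ potential leads of the next generation. So if a seed is abandoned in generation $\ell$, there were at least $n_\ell/(4k)$ bad answers in that generation. On the other hand, the seed used at most $6n_\ell$ queries in all. Hence at least a fraction $1/(24k)$ of the queries spent on abandoned seeds have bad answers.

Give up once the abandoned seeds have used at least $S/k$ queries. Until then some seed is still available. If we give up, then for some $q\ge S/k$ at least $q/(24k)$ of the first $q$ answers were bad. Now sum \eqref{chernoff} over $q$.
\end{proof}

\paragraph{The search for (R1).}
Fix a gap $x$. Query $\lceil\tau n\rceil$ unmarked points of $V_1$, each time with $u=x_1$. A good answer $e$ gives a seed of type $1$: delete $e$, and take the gap $e[x_1]$ with a pivot in $V_2$. By \eqref{chernoff} we end up with at least $\tau n/2$ seeds. Apply Lemma~\ref{grow}.

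\paragraph{Leads from an active gap.}
The other two searches begin in the same way, from a given gap $h$. Look for a path of length less than $L$ from $h$ that deletes only revealed cells, and whose last gap has a pivot that is not heavy, not in $H$ and not in a revealed cell. Query this pivot, and create two leads if the answer is good. Do this $\lceil\tau n\rceil$ times.

If at some stage no such path exists, then every cell deleted by a path of length at most $L$ has been revealed. So $h$ is not active, and we stop without failing. Otherwise, a good answer increases the number of leads by at least one, and a bad answer decreases it by at most $k$. By \eqref{chernoff} we obtain at least $\tau n/2$ leads.

\paragraph{The search for (R3).}
Let $Y$ be the set in the definition of the target. In this search $|W|=O(\lambda+\tau)n$. We make $\lfloor\tau n/(6k)\rfloor$ attempts. Each starts from a lead that is not lost and uses at most three queries.

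If the pivot of the lead is in $V_1$, first use a good answer to pass to a lead whose pivot is in another part. Now follow this lead. By Lemma~\ref{step}, the answer $e$ is good and has $e_1\in Y$ with probability at least
\[
\tfrac12\bigl(|Y|/n-O(\sqrt{\lambda+\tau})\bigr)\ge p/4 .
\]
The new gap then contains $u=e_1\in Y$ and has an unmarked pivot $v\in V_1$. Query $v$. With probability at least $\frac12(p-O(\tau))\ge p/4$, the answer $e'$ is removable and $e'[u]\in\cT$.

So each attempt succeeds with conditional probability at least $p^2/32$. All of them fail with probability $\exp(-\Omega(p^2\tau n))\le\exp(-\tau^2n)$.

\paragraph{The search for (R2).}
Let $h$ be the active gap, and let $x$ be a gap disjoint from it. After producing leads from $h$, we proceed in three stages.

\emph{Stage 1: two moving gaps.} A \emph{trial} starts from a lead, with pivot in $V_{i_0}$ say. Choose an ordering $i_1,\dots,i_k$ of $[k]$ with $i_1\ne i_0$. Make $k+1$ consecutive moves, with pivots in $V_{i_0},\dots,V_{i_k}$ and answers $e^0,\dots,e^k$. For $1\le a\le k$, the move that deletes $e^a$ would normally keep the point $e^{a-1}_{i_a}$ in the gap. Instead we set this point aside and continue with the gap $e^a[x_{i_a}]$. That is, we take $u=x_{i_a}$ in this query.

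At the end, the points set aside form a gap $x'$ that is disjoint from $e^k[x_{i_k}]$. This gap is known as soon as $e^{k-1}$ is revealed. At that moment we select for it a pivot in $V_{i_{k-1}}$ that was unmarked before the query. If all answers are good and this pivot exists, we have a seed of type $2$. Otherwise we end the trial at the first step that goes wrong.

Let us check that the pivot is likely to exist. Consider the line through $x'$ in direction $i_{k-1}$. Given the earlier answers, the point $x'_{i_k}=e^{k-1}_{i_k}$ has law at most twice the uniform one. Two-dimensional slices of $A$ are doubly stochastic. So the expected sum of $A$ over the cells of this line with a marked $i_{k-1}$-th point is $O(\eps)$. These cells include $x'$ itself. Moreover, the law of $x'$ is at most $2^k$ times the uniform one. So the expected sum of $A$ over the cells of this line that are not cheap is $o(1)$.

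A trial therefore goes wrong with probability $O(\sqrt\eps)$. It loses at most $k$ of the earlier leads, and only its own starting lead if it goes well. By \eqref{chernoff}, a run of $\lfloor\tau n/(2k)\rfloor$ trials leaves $\Omega(\tau n)$ seeds of type $2$. Apply Lemma~\ref{grow} to obtain two trees.

\emph{Stage 2: collisions.} Some part $V_i$ contains a set $T$ of $t=\lceil\tau n/k\rceil$ pivots of leads of the first tree. For $z\in T$, let $h^z$ be the gap of its lead, so that $h^z[z]$ is cheap. The point $h^z_i$ belongs to the cell whose deletion created this lead. Each such cell created at most one lead with pivot in $V_i$. So the points $h^z_i$ are distinct, and they form a set $T'$ of size $t$.

Choose $j,l$ so that $i,j,l$ are distinct. Let $W_0$ be the present set of marked points. Call $v\in V_j$ \emph{typical} if
\begin{equation}\label{typical}
\mu_v\{e: e_i\in T\cup T',\ e\setminus\{e_i,e_j\}\text{ meets }W_0\}\le\frac t{10n}.
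\end{equation}
The average of the left side over $v\in V_j$ is at most $2t|W_0|/n^2$. So only $O(\eps n)$ points of $V_j$ are not typical. Mark them.

We make up to $q=\lfloor t/(600k)\rfloor$ attempts, each from a lead of the second tree that is not lost. In an attempt, use one or two good answers to reach a gap whose point $u\in V_j$ is typical and which has a typical pivot $v\in V_j$. This works with probability at least $1/2$. Then query $v$, and let $e$ be the answer. If $z=e_i$ lies in $T$, put $h^*=e[u][h^z_i]$. We say that there is a \emph{collision} if
\begin{itemize}
\item $z\in T$, the cell $e$ is removable, and $e\setminus\{v,z\}$ is unmarked; and
\item the line through $h^*$ in direction $l$ contains a cheap cell $f$ with $f_l$ unmarked.
\end{itemize}
In this event, make the changes of the common seed, the moves of the second tree and of the attempt, and the moves of the first tree that lead to $h^z$. Both $h^z$ and $e[u]\ni z$ are then gaps. Add the cell $h^z[z]$. The resulting matching has size $|M|+1$, and $h^*$ is one of its gaps. If $f=h^*$, add this cell too, and we are done. Otherwise $f_l$ is an unmarked pivot of $h^*$, and we have a new seed of type $1$.

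We estimate the probability of a collision. All the attempts together reveal or mark at most $t/(100k)$ points in each part. Let $e\sim\mu_v$, so that $e_i\in T$ with probability $t/n$. By \eqref{typical} for $v$, we lose at most $t/(8n)$ by requiring the first condition and also that $e_i$ has not been revealed.

For the second condition, note that the coordinates of $e$ outside $\{j,l\}$ are independent and uniform, and that $z\mapsto h^z_i$ is a bijection from $T$ to $T'$. So the probability that $e_i\in T$ and the second condition fails is at most
\[
\mu_u\{f: f_i\in T',\text{ and $f$ is not cheap or $f_l$ is marked}\}.
\]
By \eqref{typical} for $u$, this is at most $t/(8n)$. It follows that each attempt gives a collision with conditional probability at least $t/(6n)$.

\emph{Stage 3: a new active gap.} Put $S=\lfloor qt/(24n)\rfloor=\Theta(\tau^2n)$. By Chernoff's bound, with probability $1-\me^{-\Omega(S)}$ we either finish in Stage 2 or see $2S$ collisions. Stop the attempts at that point.

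The pivots of the new seeds all lie in $V_l$. A query therefore loses at most one of these seeds, and it does so with probability at most $4S/n$. Stage 2 has at most $\tau n$ queries. So the probability that $S$ seeds are lost is at most $(4\me\tau)^S\le\me^{-S}$. Apply Lemma~\ref{grow} to $S$ remaining seeds. It provides a matching of size $|M|+1$ with an active gap.

\medskip
This completes the three searches, and with them the proof of Lemma~\ref{regular}. \qed

\subsection{Completing the proof}\label{finish}

Put $b=3s\lceil\log^2n\rceil$, and note that $b\log^2n=o(n)$. Call a matching $M_0$ of size $N-s$ \emph{safe} if every matching that can be obtained from it by at most $b$ changes, and has size between $N-s-1$ and $N-1$, is regular.

A cheap cell inside $U$ has $\nu$-measure at least $n^{-k-2}$. So if $M$ is obtained from $M_0$ by at most $b$ changes, then
\begin{equation}\label{near}
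\wt(M_0)\le n^{O(b)}\wt(M),
\end{equation}
and each $M$ arises in this way from at most $n^{O(b)}$ matchings $M_0$. By Lemma~\ref{regular}, the unsafe matchings have total weight at most $Z\exp(-\Omega(\tau^2n))$. By Lemma~\ref{greedy}(a) and (c), the random matching $M_0$ has size $N-s$ and is safe with probability at least $1-2\exp(-n^{1/10})$.

Starting from a safe $M_0$, apply (R1) once and then (R2) repeatedly. When (R2) gains two cells, stop if the matching covers $U$, and apply (R1) otherwise. Every round gains one cell and ends with an active gap. If we reach size $N-1$ with an active gap, apply (R3). After at most $b$ changes we have a matching $M$ that covers $U$, or has a single gap, which lies in $\cT$.

It remains to bound $g(M)$. Let $H_0$ be the set of points of $U$ that $M_0$ misses. The cells of $M_0\setminus M$ are removable, so their points have total $w$-value at most $kb\log n$. The cells of $M\setminus M_0$ are cheap and disjoint, and they use only these points and the points of $H_0$. Therefore
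\[
g(M)\le G+2kb\log^2n,\qquad\text{where } G=g(M_0)+w(H_0)\log n .
\]
By Lemma~\ref{greedy}(b), $\E G=N\E_\nu g+o(n)$. Since $G\ge-n^4$, Markov's inequality gives $\Pr(G\le\E G+1)\ge1/(2n^4)$. Hence some safe $M_0$ satisfies $G\le\E G+1$. This proves Proposition~\ref{key}. \qed

\section{A counting version}\label{counting}

We now prove Theorem~\ref{vdW}. Take $U=V$, $\nu=\mu$ and $g=0$, and let $\cT$ contain all cells. Then $Z=(\me^dn)^{-n}$, and every near-diagonal $D$ satisfies $\prod_{e\in D}A(e)=n^{d(n-1)}\wt(D)$. So we must show that the near-diagonals have total weight $Z\me^{\pm o(n)}$.

For the upper bound, apply Lemma~\ref{entropy} to each of the $n^k$ possible sets of covered points.

For the lower bound, recall that the random matching $M_0$ is safe with probability at least $1/2$. By Lemma~\ref{greedy}(c), the safe matchings have total weight at least $Z\me^{-o(n)}$. Section~\ref{finish} turns each of them into a near-diagonal or a diagonal by at most $b$ changes. In the second case we delete one cell, which does not decrease the weight. By \eqref{near}, this map loses at most a factor $\me^{o(n)}$ in weight, and each near-diagonal has at most $\me^{o(n)}$ preimages. \qed

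\section{Conjectures and open questions}

Our arguments need $n$ to be large in terms of $d$, and they do not decide when a full diagonal exists. In particular, the conjectures of Ryser and Taranenko remain open. Here are three further questions.

\begin{itemize}
\item We conjecture that Theorem~\ref{main} holds for all $d$ and all $n\ge2$. For $d=2$ this would give a partial transversal of length $n-1$ in every Latin square.
\item Which members of $\Omega_n^{(d)}$ are nonnegative combinations of full diagonals? They form a convex subset of $\Omega_n^{(d)}$. Does it contain almost all of the vertices?
\item Can the factor $\me^{o(n)}$ in the lower bound of Theorem~\ref{vdW} be improved so that, for each $d$, every array is within a constant factor of the constant array?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BB} P. Bennett and T. Bohman, A natural barrier in random greedy hypergraph matching, \emph{Combin. Probab. Comput.} 28 (2019).
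\bibitem{BGMM} N. Besharati, L. Goddyn, E. S. Mahmoodian and M. Mortezaeefar, On the chromatic number of Latin square graphs, \emph{Discrete Math.} 339 (2016).
\bibitem{Birk} G. Birkhoff, Tres observaciones sobre el \'algebra lineal, \emph{Univ. Nac. Tucum\'an Rev. Ser. A} 5 (1946).
\bibitem{CK} N. J. Cavenagh and J. Kuhl, On the chromatic index of Latin squares, \emph{Contrib. Discrete Math.} 10 (2015).
\bibitem{CW} B. Child and I. M. Wanless, Multidimensional permanents of polystochastic matrices, \emph{Linear Algebra Appl.} 586 (2020).
\bibitem{DG} S. J. Dow and P. M. Gibson, Permanents of $d$-dimensional matrices, \emph{Linear Algebra Appl.} 90 (1987).
\bibitem{Eg} G. P. Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981).
\bibitem{Fal} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981).
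\bibitem{GL} R. Glebov and Z. Luria, On the maximum number of Latin transversals, \emph{J. Combin. Theory Ser. A} 141 (2016).
\bibitem{HS} P. Hatami and P. W. Shor, A lower bound for the length of a partial transversal in a Latin square, \emph{J. Combin. Theory Ser. A} 115 (2008).
\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996).
\bibitem{KPSY} P. Keevash, A. Pokrovskiy, B. Sudakov and L. Yepremyan, New bounds for Ryser's conjecture and related problems, \emph{Trans. Amer. Math. Soc. Ser. B} 9 (2022).
\bibitem{Kwan} M. Kwan, Almost all Steiner triple systems have perfect matchings, \emph{Proc. London Math. Soc.} 121 (2020).
\bibitem{LL} N. Linial and Z. Luria, On the vertices of the $d$-dimensional Birkhoff polytope, \emph{Discrete Comput. Geom.} 51 (2014).
\bibitem{LLT} N. Linial, Z. Luria and M. Trakhtman, More vertices of the tristochastic polytope, arXiv:2604.09290.
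\bibitem{Mont} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.
\bibitem{PPTV} A. L. Perezhogin, V. N. Potapov, A. A. Taranenko and S. Yu. Vladimirov, Characterization of polystochastic matrices of order 4 with zero permanent, arXiv:2410.09546.
\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997).
\bibitem{Tar15} A. A. Taranenko, Multidimensional permanents and an upper bound on the number of transversals in Latin squares, \emph{J. Combin. Des.} 23 (2015).
\bibitem{Tar16} A. A. Taranenko, Permanents of multidimensional matrices: properties and applications, \emph{J. Appl. Ind. Math.} 10 (2016).
\bibitem{WW} I. M. Wanless and B. S. Webb, The existence of Latin squares without orthogonal mates, \emph{Des. Codes Cryptogr.} 40 (2006).
\end{thebibliography}

\end{document}
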